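\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Connecting Calabi--Yau threefolds via abelian fibrations]
{Connecting rigid birational non-homeomorphic Calabi--Yau threefolds
via abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J32, 14D06}

\begin{abstract}
We give a short proof of the theorem of Lee and Oguiso that two rigid,
birational, non-homeomorphic Calabi--Yau threefolds can be fibers of
one projective flat family over a connected base. The main point is
that any two Calabi--Yau threefolds fibered in abelian surfaces lie in
a common Hilbert scheme.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

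In this note a \emph{Calabi--Yau threefold} is a smooth,
simply-connected, complex projective threefold $Z$ with trivial
canonical bundle and $h^{1,0}(Z)=h^{2,0}(Z)=0$. It is \emph{rigid} if
$h^1(T_Z)=h^{2,1}(Z)$ vanishes. Two varieties are \emph{connected by
projective flat deformation} if both occur as fibers of a flat
projective morphism to a connected scheme.

The Betti numbers of a Calabi--Yau threefold depend only on its
birational class \cite{Ba}, but its topological type does not
\cite{Fr}. With a view to Reid's fantasy \cite{Re} in the rigid case,
Lee and Oguiso obtained the following result \cite[Theorem 0.1]{LO}.

\begin{theorem}\label{mainthm}
There exists a pair $X$, $Y$ of Calabi--Yau threefolds which are
\begin{enumerate}
\item rigid and birational to each other,\label{bir}
\item not homeomorphic, and\label{top}
\item connected by projective flat deformation.\label{conn}
\end{enumerate}
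\end{theorem}

Our purpose is to give a simpler proof. As in \cite{Le} and \cite{LO},
the family in (\ref{conn}) is the universal family over a Hilbert
scheme, and we rely on the following classical theorem.

\begin{theorem}[Hartshorne \cite{Ha}]\label{hart}
For every $N$ and every Hilbert polynomial $P$, the scheme
${\rm Hilb}^{P}_{\mathbf P^N}$ is connected.
\end{theorem}

For a divisor $D$ on a Calabi--Yau threefold $Z$, Riemann--Roch reads
\begin{equation}\label{rr}
\chi(\mathcal O_Z(D))=\frac{D^3}{6}+\frac{D\cdot c_2(Z)}{12}.
\end{equation}
Thus (\ref{conn}) calls for ample divisors on $X$ and $Y$ with equal
values of $H^3$ and of $H\cdot c_2$. Lee and Oguiso construct explicit
families of ample divisors, compute their intersection numbers from
configurations of surfaces, and solve a Diophantine equation. We show
that none of this is needed. Call a surjective morphism
$Z\to\mathbf P^1$ an \emph{abelian fibration} if its general fiber is an
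abelian surface.

\begin{theorem}\label{key}
Any two Calabi--Yau threefolds which admit abelian fibrations are
connected by projective flat deformation.
\end{theorem}

The proof starts from arbitrary ample divisors. Rescaling makes the
values of $H\cdot c_2$ agree, and adding rational multiples of the
fibers then makes the values of $H^3$ agree. The closest earlier
argument I know is Oguiso's \cite[\S4]{Og2}. He adds integral multiples
of the abelian fiber to an explicit divisor on Schoen's threefold in
order to match the Hilbert polynomial of a uniruled threefold.

Our $X$ is Beauville's threefold \cite{Be}, as in \cite{LO}. Its partner
there is Oguiso's threefold $X_T$ \cite{Og1}, obtained by flopping nine
curves. Our $Y$ is modeled on $X_T$, but we define it by one equation in
a $\mathbf P^2$-bundle, the usual cubic twist of the Fermat curve. So
there is no flop to perform and no projectivity to check.

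For (\ref{top}) we use the invariant of \cite{LO}, the cubic form modulo
$3$. In \cite{LO} it is controlled through generators of N\'eron--Severi
groups and a Mordell--Weil group. Filippini and Garbagnati
\cite[\S2.4]{FG} shortened that step: they found the identity
$c_2(X)=-6L^2$, with $L$ as below, by computing with rational bases of
$H^2(X)$ and $H^4(X)$. We obtain their identity from a calculation in a
single chart, which also gives the canonical bundles needed to
construct $X$ and $Y$.

Section \ref{toy} shows the idea of Theorem \ref{key} on surfaces and is
not used later. Sections \ref{models}, \ref{topology} and \ref{main}
prove parts (\ref{bir}), (\ref{top}) and (\ref{conn}) of Theorem
\ref{mainthm}. No result of \cite{LO}, \cite{FG}, \cite{Og1} or
\cite{Og2} is assumed in the proof.

\section{Toy example: equalizing the degrees of two K3 surfaces}
\label{toy}

The Hilbert polynomial of a polarized K3 surface depends only on $H^2$.
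Rescaling $H$ multiplies this number by a square, which is in general
not enough to match two given surfaces. Suppose, however, that the
surface has an elliptic fibration with fiber $f$. Then $H+tf$ is ample
for rational $t\ge0$, and
$$(H+tf)^2=H^2+2t\,H\cdot f$$
is \emph{linear} in $t$. It therefore takes every large rational value.
On two such surfaces we can reach the same value and then clear
denominators. On a threefold there is a second number to match,
$H\cdot c_2$, but adding an abelian surface does not change it.

\section{Beauville's threefold and a model fibered in plane cubics}
\label{models}

Let $\zeta=e^{2\pi\sqrt{-1}/3}$. Let $E\subset\mathbf P^2$ be the curve
$u^3+v^3=w^3$, and let $G$ be the group generated by
$g:[u:v:w]\mapsto[u:v:\zeta w]$. There are three fixed points on $E$,
given by $w=0$. Taking one of them as origin, we have
$E=\mathbf C/\Lambda$, and $g$ is multiplication by $\zeta$.

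For $n=2,3$, let $G$ act diagonally on $E^n$. Let $\widetilde{E^n}$ be
the blow-up at the $3^n$ fixed points, and put $Z_n=\widetilde{E^n}/G$.
Let $z_1,\dots,z_n$ be the flat coordinates centered at a fixed point.
Up to renumbering, each standard chart of the blow-up has coordinates
$$t=z_1,\qquad y_i=z_i/z_1\quad(2\le i\le n),$$
and $g$ multiplies $t$ by $\zeta$ and fixes the $y_i$. Hence the
projective variety $Z_n$ is smooth, with local coordinates
$s=t^3,y_2,\dots,y_n$. The quotient map is branched exactly along the
divisor $R_n$ given by $s=0$, a disjoint union of $3^n$ copies of
$\mathbf P^{n-1}$.

Let $L_n$ be the sheaf on $Z_n$ whose sections are the meromorphic
functions $f$ upstairs with $g^*f=\zeta^{-1}f$, having at most simple
poles along the exceptional divisor and no other poles. It is a line
bundle, generated in the chart above by $1/t$. Multiplication of
functions identifies $L_n^{\otimes3}$ with $\mathcal O(R_n)$. In
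additive notation, $3L_n=R_n$.

\begin{lemma}\label{log}
$\Omega^1_{Z_n}(\log R_n)\simeq L_n^{\oplus n}$. In particular,
$K_{Z_n}=(n-3)L_n$.
\end{lemma}

\begin{proof}
Send $(f_1,\dots,f_n)$ to the $G$-invariant form $\sum f_i\,dz_i$. Away
from $R_n$ this is an isomorphism, since the quotient map is \'etale
there and the $dz_i$ are a frame on $E^n$. In the chart above, the
generators are sent to
$$\frac{dz_1}{t}=\frac13\frac{ds}{s},\qquad
\frac{dz_i}{t}=dy_i+\frac{y_i}{3}\frac{ds}{s}\quad(2\le i\le n),$$
which form a frame of $\Omega^1_{Z_n}(\log R_n)$. Taking determinants
gives $K_{Z_n}+R_n=nL_n$.
\end{proof}

From now on we write
$$(X,R,L)=(Z_3,R_3,L_3),\qquad (S,C,M)=(Z_2,R_2,L_2).$$
By the lemma, $K_X=0$ and $K_S=-M$. We include the standard proof of the
next statement for completeness.

\begin{proposition}[Beauville \cite{Be}]\label{X}
$X$ is a rigid Calabi--Yau threefold.
\end{proposition}

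\begin{proof}
The element $g$ acts on $H^{p,q}(E^3)$ by $\zeta^{p-q}$, and blowing up
points adds only classes of types $(1,1)$ and $(2,2)$. Taking
invariants gives $h^{1,0}(X)=h^{2,0}(X)=h^{2,1}(X)=0$.

Let $\Gamma$ be the group of maps $z\mapsto\zeta^kz+\lambda$ of
$\mathbf C^3$, with $\lambda\in\Lambda^3$. It acts freely outside a
discrete set, with quotient $X\setminus R$. So
$\Gamma=\pi_1(X\setminus R)$. The surjection $\Gamma\to\pi_1(X)$ kills
the small loops around $R$, and hence the stabilizers of all points of
$\mathbf C^3$. The maps $z\mapsto\zeta z+\lambda$ have fixed points and
generate $\Gamma$. Therefore $\pi_1(X)=1$.
\end{proof}

Let $\sigma$ be the section $1$ of $M^{\otimes3}=\mathcal O_S(C)$; its
zero divisor is $C$. Let $W\to S$ be the $\mathbf P^2$-bundle of lines in
$\mathcal O_S\oplus\mathcal O_S\oplus M^{-1}$, and put
$h=\mathcal O_W(1)$. We omit pull-backs from the notation. The fiber
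coordinates $u,v,w$ are sections of $h$, $h$, $h-M$. Define
$$Y=\{u^3+v^3=\sigma w^3\}\subset W,$$
a member of $|3h|$, and let $p:Y\to S$ be the projection. The fibers of
$p$ are smooth cubics over $S\setminus C$ and triples of concurrent lines
over $C$.

\begin{proposition}\label{Y}
$Y$ is a rigid Calabi--Yau threefold birational to $X$.
\end{proposition}

\begin{proof}
Clearly $Y$ is projective and connected. At a singular point we would
have $u=v=0$, hence $w\ne0$ and $\sigma=d\sigma=0$. This is impossible
because $C$ is smooth. Since $K_W=K_S-(3h-M)=-3h$, adjunction gives
$K_Y=0$.

Let $U\subset E^2$ be the complement of the fixed points, so that
$U/G=S\setminus C$. Over this set a local generator of $M^{-1}$ is a
nowhere vanishing function $\tau$ upstairs with $g^*\tau=\zeta\tau$. In
this frame $Y$ has the equation $u^3+v^3=\tau^3w^3$. The map
$$Y\times_SU\longrightarrow U\times E,\qquad
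(x,[u:v:w])\longmapsto(x,[u:v:\tau(x)w])$$
is independent of the choice of $\tau$ and is an isomorphism. It carries
the action of $G$ on the factor $U$ to the diagonal action. Hence
\begin{equation}\label{open}
Y\setminus p^{-1}(C)\simeq(U\times E)/G,
\end{equation}
and the right-hand side is an open subset of $X$. So $Y$ is birational
to $X$. As $\pi_1$ and $h^{i,0}$ are birational invariants of smooth
projective varieties, $Y$ is a Calabi--Yau threefold.

A birational map between smooth projective varieties with trivial
canonical bundles is an isomorphism in codimension one
\cite[\S3.8]{KM}. Thus ${\rm Pic}\,X\simeq{\rm Pic}\,Y$, and so
$h^{1,1}(X)=h^{1,1}(Y)$. The Euler numbers also agree:
$$e(X)=e(X\setminus R)+e(R)=-9+81=72,\qquad e(Y)=4\,e(C)=72.$$
Here we used that a smooth cubic has Euler number $0$ and three
concurrent lines have Euler number $4$. Since $e=2(h^{1,1}-h^{2,1})$, we
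get $h^{2,1}(Y)=h^{2,1}(X)=0$.
\end{proof}

This proves part (\ref{bir}) of Theorem \ref{mainthm}.

\section{Distinguishing $X$ and $Y$ by the cubic form}\label{topology}

A homeomorphism, or even a homotopy equivalence, preserves the cubic
form on $H^2(-,\mathbf Z)$ up to sign. Part (\ref{top}) of Theorem
\ref{mainthm} is therefore a consequence of the following statement,
which for the pair $X$, $X_T$ is \cite[Theorem 3.1(2)]{LO}.

\begin{theorem}\label{cubic}
The cube of every class in $H^2(X,\mathbf Z)$ is divisible by $3$,
whereas $Y$ contains a surface $F$ with $F^3=8$.
\end{theorem}

\begin{proof}
Lemma \ref{log} and the residue sequence
$$0\longrightarrow\Omega^1_X\longrightarrow\Omega^1_X(\log R)
\longrightarrow\mathcal O_R\longrightarrow0$$
give $c(\Omega^1_X)=(1+L)^3(1-3L)$. In degree two this is the identity
$c_2(X)=-6L^2$ of \cite{FG}. Since $h^{0,2}(X)=0$, every class in
$H^2(X,\mathbf Z)$ is the class of a divisor $D$, and (\ref{rr}) yields
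$$D^3=6\chi(\mathcal O_X(D))+3\,D\cdot L^2\equiv0\pmod 3.$$

Over a component of $C$, the equation $u+v=0$ defines a surface
$F\subset Y$ which is a $\mathbf P^1$-bundle over $\mathbf P^1$. By
adjunction, $F^3=K_F^2=8$.
\end{proof}

\section{Connecting $X$ and $Y$ by means of abelian fibrations}
\label{main}

We use the standard fact that
\begin{equation}\label{pos}
H\cdot c_2(Z)>0
\end{equation}
for every ample divisor $H$ on a Calabi--Yau threefold $Z$. Indeed, by
Yau's theorem \cite{Ya}, a compact K\"ahler threefold with $c_1=0$ has
$H\cdot c_2\ge0$ for every K\"ahler class $H$, with equality only if it
is an \'etale quotient of a torus (see \cite[Chapter IV, \S4]{Ko}). For
$X$ and $Y$, Remark \ref{direct} also verifies (\ref{pos}) by hand.

\subsection{Proof of Theorem \ref{key}}

Let $Z$ be a Calabi--Yau threefold with an abelian fibration, and let
$A$ be a general fiber. Then $A$ is nef and $A^2=0$. Moreover
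$A\cdot c_2(Z)=0$, since the tangent and normal bundles of $A$ are
trivial. By (\ref{pos}) there is an ample $\mathbf Q$-divisor $H$ with
$H\cdot c_2(Z)=1$. For rational $t\ge0$, the $\mathbf Q$-divisor $H+tA$
is ample and
$$(H+tA)\cdot c_2(Z)=1,\qquad (H+tA)^3=H^3+3t\,H^2\cdot A.$$
As $H^2\cdot A>0$, the cube takes every rational value $d\ge H^3$.

Given two such threefolds $Z'$ and $Z''$, take $d$ large enough for
both. We obtain ample $\mathbf Q$-divisors $H'$ and $H''$ with
$$H'\cdot c_2(Z')=H''\cdot c_2(Z'')=1,\qquad (H')^3=(H'')^3=d.$$
Choose $m>0$ such that $mH'$ and $mH''$ are integral and very ample. By
(\ref{rr}), both have the Hilbert polynomial
$$P(k)=\frac{d\,m^3}{6}k^3+\frac{m}{12}k.$$
By Kodaira vanishing, both complete linear systems have dimension
$N=P(1)-1$. So $Z'$ and $Z''$ are fibers of the universal family over
${\rm Hilb}^P_{\mathbf P^N}$. This family is flat and projective, and its
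base is connected by Theorem \ref{hart}. \qed

\subsection{End of the proof of Theorem \ref{mainthm}}

The first projections of $E^3$ and $E^2$ induce morphisms
$$X\longrightarrow E/G\simeq\mathbf P^1,\qquad
Y\stackrel{p}{\longrightarrow}S\longrightarrow E/G\simeq\mathbf P^1.$$
Away from the three branch points of $E\to E/G$, their fibers lie in the
common open set (\ref{open}) and are isomorphic to $E\times E$. So both
are abelian fibrations, and Theorem \ref{key} gives part (\ref{conn}).
\qed

\begin{remark}\label{direct}
Theorem \ref{mainthm} does not depend on Yau's theorem, because $c_2(X)$
and $c_2(Y)$ are classes of nonzero effective curves.

On $X$, the bundle $L$ restricts to $\mathcal O(-1)$ on each plane in
$R$. So $c_2(X)=-2L\cdot R$ is twice a sum of $27$ lines.

On $Y$, Lemma \ref{log} and the residue, Euler and normal sequences give
$$c(T_Y)=\frac{(1-M)^2(1+3M)\,(1+h)^2(1+h-M)}{1+3h},$$
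whence $c_2(Y)=3h^2+hM-6M^2$. Since $u$ and $w$ have no common zero on
$Y$, we have $h(h-M)=0$ there. On $S$ we have $M^2=C^2/9=-3$, as $C$
consists of nine $(-3)$-curves. Thus $c_2(Y)=4h^2+18f$, where $f$ is a
fiber of $p$ and $h^2$ is the class of the curve $\{u=v=0\}\subset Y$.
\end{remark}

\begin{remark}
Theorem \ref{key} also applies to the pair used in \cite{LO}, since
$X_T\to E^2/G\to E/G$ is an abelian fibration. This repairs a slip in
the arXiv text of \cite{LO}; I have not seen the printed version. In the
proof of Lemma 4.4 there, $H_T^3$ is expanded as $Q_1+Q_2+Q_3+Q_4$
instead of $Q_1+3Q_2+3Q_3+Q_4$. With the stated values of the $Q_i$, the
latter is congruent to $-9$ modulo $27$. It is to be matched with
$H_\phi^3=54xyz-243$, a multiple of $27$. So those particular divisors
have to be changed, although the conclusion stands.
\end{remark}

\end{document}
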